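\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dd}{\text{d}}
\newcommand{\n}{\boldsymbol n}
\newcommand{\y}{\boldsymbol y}
\newcommand{\eps}{\boldsymbol \varepsilon}
\newcommand{\oS}{\mathsf S}
\newcommand{\ot}{\mathsf t}

\begin{document}

\begin{center}
{\LARGE Diffractive encounters and spectral statistics\\[2mm] to all orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1.0cm}

\centerline{\bf Abstract}
\vspace{0.5cm}
We calculate the contribution of diffractive orbits to the spectral
form factor of a chaotic system, including the off-diagonal terms, in
all orders of the scaled time. The calculation rests on a sum rule for
encounters of orbits at the source of diffraction. It covers any
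dimension, any smooth diffraction coefficient, and the orthogonal and
unitary symmetry classes. The series can be summed, and it equals the
random matrix form factor if and only if the optical theorem holds. For
flux lines and corners we obtain the same cancellation in a uniform
approximation. In the case of a flux line the periodic orbits alone
produce deviations from random matrix theory that diverge as
$\hbar\to0$, and diffraction is needed to remove them.

\vspace{1.0cm}
\noindent PACS numbers: 03.65.Sq, 05.45.Mt

\newpage

\section{Introduction}

According to the random matrix hypothesis \cite{BGS84}, the spectral
form factor of a generic chaotic system is, for $0<\tau<1$,
\begin{equation} \label{rmt}
K_{\rm RM}(\tau)=\tau \quad (\beta=2), \qquad
K_{\rm RM}(\tau)=2\tau-\tau\log(1+2\tau) \quad (\beta=1).
\end{equation}
Here $\tau$ is the time in units of the Heisenberg time, and $\beta=1$
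and $2$ label systems with and without time-reversal symmetry. We write
$\kappa=2/\beta$. The first term $\kappa\tau$ comes from the diagonal
approximation for periodic orbits \cite{HO84,Ber85}. The higher terms
come from pairs of orbits that differ in close encounters
\cite{SR01,MHBHA05}, and an extension to sets of orbits reaches beyond
the Heisenberg time \cite{KM07,MHABH09}. A recent review is \cite{MS26}.

This theory uses periodic orbits only. Point scatterers, flux lines and
corners add diffractive orbits to the trace formula \cite{GTD}, and
Sieber \cite{Sie99} found that they cannot be ignored as $\hbar\to0$.
For an isotropic scatterer his diagonal approximation is
\begin{equation} \label{sieber}
K_d(\tau)=\kappa\tau-\tau\log(1-{\cal C}\tau),
\end{equation}
with ${\cal C}$ proportional to the cross section. He concluded that
(\ref{rmt}) can hold only if off-diagonal terms cancel the correction in
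every order of $\tau$. For flux lines and corners the coefficients of his
series diverge, and he left the total effect open.

Bogomolny, Leboeuf and Schmit \cite{BLS00} obtained the cancellation at
order $\tau^2$ and traced it to the optical theorem. Sieber \cite{Sie00}
obtained it at orders $\tau^2$ and $\tau^3$ for an isotropic scatterer in
two dimensions. If one \emph{assumes} random matrix statistics for the
unperturbed levels and wave functions, a point scatterer is known to
preserve them \cite{BLS00,NV19}. That argument does not identify the
orbits responsible, and it does not cover flux lines or corners, which are
not perturbations of finite rank. For a rectangular billiard the diffractive
series is known in all orders \cite{BG02}. For chaotic systems we know of
no semiclassical result beyond $\tau^3$, and of none on the cancellation
for flux lines or corners.

In this article we derive the whole series and sum it. Let $\oS=1+\ot$ be
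the scattering operator of the source of diffraction. The diagonal
approximation is a function of $\ot\ot^\dagger$. We show that the
complete series is \emph{the same function of} $\oS\oS^\dagger-1$,
with one extra eigenvalue $-1$ if $\beta=1$. This is
equation (\ref{main}). We then treat flux lines and corners. For a flux
line we also evaluate the diagonal term that diverges in \cite{Sie99},
and the form factor of the periodic orbits alone.

The derivation is semiclassical. It uses the assumptions of the encounter
theory, which are listed in section \ref{secsum}, and is not a theorem
about an individual Hamiltonian. We take the statistics of ordinary
encounters from \cite{MHBHA05}. Our treatment of nearly forward passages
generalises that of \cite{BLS00,Sie00}, and the resulting weights resemble
those found for tunnel barriers in \cite{Whi07,Kui09}.

\section{Sum rules for diffractive encounters}
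\label{secsum}

Consider a hyperbolic and mixing system with $f=d+1$ degrees of freedom.
Its energy surface has volume $\Sigma$, and the Heisenberg time is
$T_H=\Sigma/(2\pi\hbar)^d$. A source of diffraction, called the centre,
is placed at a generic point, where the particle has speed $v$ and wave
number $k=mv/\hbar$. Until section \ref{secflux} the diffraction
coefficient ${\cal D}(\n',\n)$ is a smooth function of the outgoing and
incoming directions and varies slowly with energy. For $\beta=1$ it
satisfies ${\cal D}(\n',\n)={\cal D}(-\n,-\n')$.

A transient orbit is a trajectory that begins and ends at the centre.
Let ${\cal G}_\gamma$ be its semiclassical contribution to the Green
function. In the geometrical theory of diffraction, a closed chain of
transient orbits has a factor ${\cal G}_\gamma$ for each member and a
factor $\hbar^2{\cal D}/2m$ for each diffraction. Without changing this
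product we may use instead
\begin{equation} \label{norm}
g_\gamma=i\hbar v\left(\frac{2\pi}{k}\right)^{d}{\cal G}_\gamma , \qquad
\ot(\n',\n)=-\frac{i}{4\pi}\left(\frac{k}{2\pi}\right)^{d-1}
{\cal D}(\n',\n).
\end{equation}
We regard $\ot$ as an integral operator on the sphere of directions, and
take its kernel to remain smooth and bounded as $\hbar\to0$. It is of
trace class, and $\oS=1+\ot$ is the scattering operator of the centre.
The optical theorem reads $\oS\oS^\dagger=1$. We do not impose it yet.

With this normalisation the sum rule of \cite{Sie99}, for transient orbits
whose initial and final directions lie in solid angles $\dd\Omega_a$ and
$\dd\Omega_b$, becomes
\begin{equation} \label{sumrule}
\sum_\gamma |g_\gamma|^2\,\delta(T-T_\gamma)\approx
\frac{\dd\Omega_a\,\dd\Omega_b}{T_H}.
\end{equation}
The trace formula and the form factor are
\begin{equation} \label{double}
d_{\rm osc}=\frac1\pi\frac{\dd}{\dd E}\Im\sum_\gamma a_\gamma , \qquad
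K(\tau)=\frac{T^2}{T_H}\Big\langle\sum_{\gamma,\gamma'}a_\gamma
a_{\gamma'}^*\,\delta(T-T_\gamma)\Big\rangle , \qquad T=\tau T_H .
\end{equation}
Here $\gamma$ runs over periodic and diffractive orbits, and the average
is over small windows of energy and time. A primitive periodic orbit has
$a_\gamma=|\det(M_\gamma-1)|^{-1/2}e^{iS_\gamma/\hbar-i\pi\mu_\gamma/2}$.
For a diffractive orbit, $a_\gamma$ is the product of its factors
(\ref{norm}).

We evaluate (\ref{double}) under the usual assumptions of the encounter
theory.
\begin{itemize}
\item[(A1)] A pair survives the average only if both orbits consist of
the same long segments, called links. Each link is used once, and for
$\beta=1$ it may be used in either direction.
\item[(A2)] Different encounters do not overlap. The links between them
are statistically independent and equidistributed, so that
(\ref{sumrule}) and the sum rule of \cite{HO84} apply.
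\item[(A3)] Within an encounter the motion can be linearised.
\end{itemize}

Encounters that do not involve the centre will be called ordinary. For
them we need the following results of \cite{MHBHA05}, which apply equally
to open trajectories \cite{MHBH07}. An encounter of $l\ge2$ stretches is
described by $d(l-1)$ stable and $d(l-1)$ unstable coordinates $s,u$.
It has a duration $T_{\rm enc}(s,u)$ and occurs with density
$1/(\Sigma^{l-1}T_{\rm enc})$ in these coordinates and the $l$ passage
times. Reconnecting the stretches changes the amplitude only by the phase
$s\cdot u/\hbar$. Finally, as $\hbar\to0$,
\begin{equation} \label{ordinary}
\int\dd s\,\dd u\;T_{\rm enc}^{\,r}\;e^{is\cdot u/\hbar}\;\longrightarrow\;
\begin{cases}(2\pi\hbar)^{d(l-1)}, & r=0,\\ 0, & r=-1,1,2,\dots\end{cases}
\end{equation}

An orbit that passes close to the centre without being diffracted can also
be described by transient orbits. It shadows one that ends at the centre,
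and then one that starts there in a direction differing by a small vector
$\eps$. We call such a connection a \emph{geometrical junction}, and a
connection through $\ot$ a \emph{diffractive junction}.

The amplitude of a geometrical junction follows from the composition law
${\cal G}_{21}=i\hbar v\int\dd^dy\,{\cal G}_2{\cal G}_1$. The integral
runs over a plane transverse to the orbit and is evaluated by stationary
phase. If it is used to close an orbit, it yields the periodic orbit
amplitude with its Maslov index \cite{Gut90,Bog92}. We put the planes
through the centre and expand the action to second order in the
displacements $\y$. An orbit with $r$ geometrical junctions then has
\begin{equation} \label{fresnel}
a_\gamma=\Delta(\eps)\prod g\prod\ot , \qquad
\Delta(\eps)=\left(\frac{k}{2\pi}\right)^{rd}\int\dd^{rd}y\;
\exp\Big(-ik\,\eps\cdot\y+\frac{ik}{2}\,\y\cdot\Gamma\y\Big),
\end{equation}
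where $\eps$ collects the $r$ changes of direction and $\hbar k\Gamma$ is
the Hessian of the action. Angles of order $\hbar^{1/2}$ dominate
integrals over $\eps$, and by (A3) $\Gamma$ is constant on this scale.
Fourier inversion gives $\int\dd\eps\,\Delta(\eps)=1$ whatever $\Gamma$
is. Hence, for smooth functions $h$,
\begin{equation} \label{delta}
\int\dd\eps\;\Delta(\eps)\,h(\eps)\longrightarrow h(0), \qquad \hbar\to0 .
\end{equation}
This removes all stability matrices and Maslov indices from the problem.

Now take a pair $\gamma,\gamma'$ that satisfies (A1), and cut each orbit
wherever it is diffracted. A link end produced in this way is shadowed by
the other orbit, which is either diffracted there too or has a geometrical
junction. In the second case we cut that junction, which may expose a
further end. We continue until all exposed ends are cut in both orbits.

Every end now belongs to one junction of $\gamma$ and one of $\gamma'$.
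Following these junctions alternately divides the ends into cycles. A cycle
with $l\ge1$ junctions of each orbit will be called a \emph{diffractive
$l$-encounter}. By construction it contains at least one diffractive
junction. The decomposition is unique, and all remaining reconnections are
ordinary encounters.

The factors $g$ of the two orbits combine to $|g|^2$, apart from the phases
of ordinary encounters. By (\ref{sumrule}) we therefore have to integrate
the junction amplitudes of a cycle over its $2l$ directions, with uniform
measure. Label the ends alternately as incoming and outgoing. For $\beta=2$
this is their actual sense. For $\beta=1$ it is permitted because both
kinds of junction are invariant under time reversal.

Since at least one junction is diffractive, the geometrical ones form open
chains. Their angles $\eps$ are thus independent variables, and by
(\ref{delta}) each geometrical junction acts as the identity operator. The
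remaining integrals give
\begin{equation} \label{word}
\Tr\big(A_1B_1^\dagger A_2B_2^\dagger\cdots A_lB_l^\dagger\big).
\end{equation}
The $A_i$ belong to $\gamma$ and the $B_i$ to $\gamma'$, and each equals
$\ot$ or $1$ according to the type of the junction. All $4^l$ choices
occur except the one without any $\ot$. Adding them, we obtain the sum rule
for diffractive $l$-encounters,
\begin{equation} \label{weight}
W_l=\Tr\big[(\oS\oS^\dagger)^l-1\big].
\end{equation}

It remains to integrate over the durations of the links. Suppose that the
encounters of both kinds divide $\gamma$ into $L$ links, numbered along
$\gamma$. A \emph{structure} is a way of joining these links into a single
closed chain $\gamma'$, where for $\beta=1$ a chain is identified with its
reverse. There are $\kappa^{L-1}(L-1)!$ structures. In each of them the
junctions of $\gamma$ and $\gamma'$ form $v_l$ cycles of size $l$, with
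$\sum_l lv_l=L$. A cycle with $l\ge2$ may be ordinary or diffractive, while
one with $l=1$ must be diffractive.

Let $V$ of the cycles be ordinary, with sizes $l_a$ and durations $T_a$.
Let the diffractive cycles contain $L'$ junctions of $\gamma$ and occupy a
total time $T'$. The contribution to $K(\tau)$ is
\begin{equation} \label{times}
\frac{T^2}{T_H}\,\frac{\kappa}{L}\,\frac{\prod_{\rm diff}W_l}{T_H^{L'}}
\int\dd s\,\dd u\;
\frac{\big(T-T'-\sum_al_aT_a\big)^{L-1}}
{(L-1)!\;\Sigma^{L-L'-V}\prod_aT_a}\;e^{is\cdot u/\hbar}.
\end{equation}
The factor $1/L$ compensates for the choice of the first link, and
$\kappa$ counts the orientations of $\gamma'$. Each of the $L'$ transient
orbits gives $1/T_H$ by (\ref{sumrule}). The power of the remaining time,
divided by $(L-1)!$, is the volume of the simplex of link durations. For
$L'=0$, (\ref{times}) is the expression of \cite{MHBHA05}.

By (\ref{ordinary}) only the term of the numerator that is linear in every
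$T_a$ survives. In this term $T'={\cal O}(|\log\hbar|)$ is negligible
against $T$. The form factor is therefore
\begin{equation} \label{series}
K(\tau)=\kappa\tau+\kappa\sum\frac1L\,\frac{\tau^{L-V+1}}{(L-V-1)!}\,
\prod_{\rm ord}(-l)\,\prod_{\rm diff}W_l .
\end{equation}
The sum is over all structures and all ways of declaring their cycles
ordinary or diffractive. As $V\le L/2$, each order of $\tau$ has finitely
many terms.

The derivation extends directly to three further situations.
\begin{itemize}
\item For finitely many centres, (\ref{sumrule}) holds between any two of
them if $v$ and $k$ in $g_\gamma$ are replaced by geometric means. Then
$\oS$ is the direct sum of their scattering operators.
\item If $\gamma$ and $\gamma'$ belong to systems with different
scatterers $\oS$ and $\oS'$ at the same point, one obtains the parametric
form factor. In (\ref{weight}), $\oS\oS^\dagger$ is replaced by
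$\oS\oS'^\dagger$.
\item Sets of orbits occur in higher correlation functions \cite{MN18} and
in products of spectral determinants \cite{MHABH09}. Their signs and energy
offsets depend on how the links are joined, but not on the types of the
junctions. Each diffractive encounter again gives the factor $W_l$.
\end{itemize}

\section{The form factor in all orders}
\label{secall}

We first compare (\ref{series}) with the known orders. For an isotropic
scatterer in two dimensions, the only eigenvalue of $\oS$ different from
one is $1-i{\cal D}/2$. Thus $W_l=(1+y)^l-1$ with
$y=\Im{\cal D}+|{\cal D}|^2/4$. The diffractive term of order $\tau^2$ is
$\kappa y\tau^2$, as in \cite{BLS00,Sie00}. At order $\tau^3$ the terms with
$V=0$ have the coefficient
\begin{multline}
\frac\kappa2W_1^2+(\kappa-1)W_2=\frac1{\beta^2}\Big[\frac18|{\cal D}|^4
+|{\cal D}|^2\Im{\cal D}-\Re{\cal D}^2\\
+\frac\beta2|{\cal D}|^2
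+(2-\beta)\big(|{\cal D}|^2+2\Im{\cal D}\big)\Big].
\end{multline}
This is equation (36) of \cite{Sie00} before the optical theorem is
applied. There it is assembled from six separate contributions. For
$\beta=1$, (\ref{series}) contains one more diffractive term of this order,
$-4y\tau^3$, in which an ordinary 2-encounter accompanies a diffractive
1-encounter.

To sum the series we use an integral representation for the number of
structures. We introduce variables $\xi_0<0$ and
$\xi_1,\dots,\xi_\kappa>0$, with weights $e_0=-1$ and $e_i=1/\kappa$ for
$i\ge1$, and put $q_l=\sum_ie_i\,\xi_i^l$. We also define
\begin{equation} \label{rho}
\rho(\xi)=\frac1{(\xi_1-\xi_0)^2}\quad(\beta=2),\qquad
\rho(\xi)=\frac{|\xi_0|\,|\xi_1-\xi_2|}
{2\sqrt{\xi_1\xi_2}\,(\xi_1-\xi_0)^2(\xi_2-\xi_0)^2}\quad(\beta=1).
\end{equation}
The measure $\rho\,\dd\xi$ is scale invariant. Appendix \ref{count} proves
that $\int\dd\xi\,\rho\,\delta(\tau-q_1)=\kappa/\tau$ and that
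\begin{equation} \label{ident}
\kappa\sum_{\rm structures}\frac{z^{-L}}{L}\prod_lp_l^{v_l}
=\int\dd\xi\;\rho\;e^{-zq_1}\Big[\exp\Big(\sum_{l\ge1}\frac{p_lq_l}{l}\Big)
-1\Big]
\end{equation}
for $z>0$, as an identity of power series in $p_1,p_2,\dots$.

For a trace class operator $Y$ and $0<\kappa\tau\|Y\|<1$ we set
\begin{equation} \label{F}
F_\beta(\tau;Y)=\tau^2\int\dd\xi\;\rho\;\delta(\tau-q_1)
\prod_i\det(1-\xi_iY)^{-e_i}.
\end{equation}
For $\beta=2$ this is a single integral,
\begin{equation} \label{F2}
F_2(\tau;Y)=\int_0^\tau\dd b\;\frac{\det(1+bY)}{\det\big(1-(\tau-b)Y\big)} .
\end{equation}
Inverting the Laplace transform in (\ref{ident}) with $p_l=\Tr Y^l$ gives
\begin{equation} \label{Fseries}
F_\beta(\tau;Y)=\kappa\tau+\kappa\sum_{\rm structures}\frac{\tau^{L+1}}{L!}
\prod_l(\Tr Y^l)^{v_l}.
\end{equation}
If $Y$ has a single non-zero eigenvalue $y$, all $\kappa^{L-1}(L-1)!$
structures contribute equally, and
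\begin{equation} \label{rankone}
F_\beta(\tau;y)=\kappa\tau-\tau\log(1-\kappa y\tau).
\end{equation}

The diagonal approximation consists of the terms with $V=0$ in which every
junction is diffractive. This replaces $W_l$ by $\Tr(\ot\ot^\dagger)^l$, so
\begin{equation} \label{diag}
K_d(\tau)=F_\beta(\tau;\ot\ot^\dagger).
\end{equation}
For isotropic scattering this is (\ref{sieber}), with
${\cal C}=\kappa\Tr\ot\ot^\dagger$. For angle-dependent scattering it sums
the diagonal terms of \cite{Sie99} in closed form.

We turn to the complete series. Let $\Phi(z)$ be the termwise Laplace
transform of $(K(\tau)-\kappa\tau)/\tau^2$. The $\tau$-dependent factor in
(\ref{series}) transforms into $z^{V-L}$. So $\Phi$ is the left-hand side
of (\ref{ident}) with
\begin{equation}
p_1=W_1,\qquad p_l=W_l-lz\quad(l\ge2).
\end{equation}
In the domain of integration $q_1$ is comparable to $|\xi|$, and
$\sum_{l\ge2}q_l={\cal O}(q_1^2)$ near the origin. By Laplace's method,
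$\Phi$ is the asymptotic expansion for $z\to\infty$ of
\begin{equation} \label{Phi}
\int\dd\xi\;\rho(\xi)\Big[\exp\Big(-z\sum_{l\ge1}q_l+
\sum_{l\ge1}\frac{W_lq_l}{l}\Big)-e^{-zq_1}\Big],
\end{equation}
where the integral is restricted to a small neighbourhood of the origin.

Now put $Y=\oS\oS^\dagger-1$ and $\lambda_i=\xi_i/(1-\xi_i)$. Summing over
$l$, we find
\begin{equation}
\sum_lq_l(\xi)=q_1(\lambda),\qquad
\exp\Big(\sum_l\frac{W_l\,\xi_i^l}{l}\Big)
=\det\Big(\frac{1-\xi_i(1+Y)}{1-\xi_i}\Big)^{-1}=\det(1-\lambda_iY)^{-1}.
\end{equation}
We have $\dd\xi_i=\dd\lambda_i/(1+\lambda_i)^2$ and
$\xi_i-\xi_j=(\lambda_i-\lambda_j)/[(1+\lambda_i)(1+\lambda_j)]$, and
therefore
\begin{equation} \label{jac}
\rho(\xi)\,\dd\xi=\rho(\lambda)\,\dd\lambda\;
\prod_i(1+\lambda_i)^{-(\kappa-1)e_i}.
\end{equation}
The product is absent for $\beta=2$. For $\beta=1$ it is exactly the factor
that an extra eigenvalue $-1$ of $Y$ would produce in (\ref{F}).

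We make this substitution in the first term of (\ref{Phi}) and merely rename
the variables in the second. The two terms diverge separately at the origin,
so we first restrict both to $q_1(\xi)>\eta$. In the first term this
becomes $q_1(\lambda)>\eta\,(1+{\cal O}(\eta))$. By scale invariance the
shell between the two cut-offs has measure ${\cal O}(\eta)$, and it drops
out as $\eta\to0$. Up to exponentially small terms, what remains is the
Laplace transform of $(F_\beta-\kappa\tau)/\tau^2$ over a small interval of
$\tau$. Comparing coefficients, we arrive at the main result,
\begin{equation} \label{main}
K(\tau)=\begin{cases}
F_2\big(\tau;\;\oS\oS^\dagger-1\big), & \beta=2,\\[1mm]
F_1\big(\tau;\;(\oS\oS^\dagger-1)\oplus(-1)\big), & \beta=1.
\end{cases}
\end{equation}
In particular, the series (\ref{series}) converges for small $\tau$.

If the optical theorem holds, then $Y=0$, and (\ref{rankone}) with $y=0$ or
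$y=-1$ gives
\begin{equation} \label{cancel}
K(\tau)=K_{\rm RM}(\tau)\qquad\text{in all orders of }\tau .
\end{equation}
This is the cancellation required in \cite{Sie99}. It takes place within
each encounter, because every $W_l$ vanishes. By the last remark of section
\ref{secsum}, diffraction thus drops out of the expansions of all higher
correlation functions as well. It also drops out of $K(\tau)$ for $\tau>1$,
if one accepts the resummation used in \cite{KM07,MHABH09}.

Conversely, (\ref{cancel}) implies the optical theorem. The $\tau^2$ term of
$K-K_{\rm RM}$ is $\kappa\tau^2\Tr Y$. If it vanishes, (\ref{F2}) and
(\ref{Fseries}) give
\begin{equation}
K-K_{\rm RM}=\begin{cases}
\frac16\tau^4\Tr Y^3+\frac1{24}\tau^5(\Tr Y^2)^2+{\cal O}(\tau^6), & \beta=2,\\[1mm]
\tau^3\Tr Y^2+{\cal O}(\tau^4), & \beta=1.
\end{cases}
\end{equation}
In both cases agreement with (\ref{rmt}) forces $\Tr Y^2=0$. Since $Y$ is
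Hermitian, $Y=0$.

With $\oS\oS'^\dagger$ in place of $\oS\oS^\dagger$, (\ref{main}) is the
parametric form factor for an arbitrary change of the scatterer. For
example, two $s$-wave scatterers with phase shifts $\delta$ and $\delta'$
give $K=\tau-\tau\log[1+\tau(1-e^{2i(\delta-\delta')})]$ for $\beta=2$.
Such correlations have been calculated by random matrix and field
theoretical methods \cite{SMS02}, whereas the orbit calculation in
\cite{Sie00} addresses small changes of the scatterer.

\section{Flux lines and corners}
\label{secflux}

For a flux line or a corner in two dimensions, ${\cal D}$ has poles in the
directions of geometrical propagation, and the traces (\ref{word}) do not
exist separately. The two kinds of junction have to be combined in a uniform
approximation \cite{SPS97,Sie99a}. We use it in partial wave form. For a
flux line with parameter $0<\alpha<1$, and for a corner of angle $\theta$
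with Dirichlet conditions, the partial waves are respectively
\begin{equation}
\psi_j=\frac{e^{ij\phi}}{\sqrt{2\pi}},\;\;\nu_j=|j-\alpha|,\;\;j\in\mathbb Z;
\qquad
\psi_j=\sqrt{\frac2\theta}\sin\nu_j\phi,\;\;\nu_j=\frac{j\pi}{\theta},\;\;j\ge1 .
\end{equation}
For the flux line we assume that time-reversal symmetry is broken,
$\beta=2$.

The exact Green function near the centre is proportional to
$\sum_jJ_{\nu_j}(kr_<)H^{(1)}_{\nu_j}(kr_>)\psi_j(\phi')\psi_j^*(\phi)$.
We keep the part with phase $k(r+r')$ and use
$H^{(1)}_\nu(kr)\approx H_0^{(1)}(kr)\exp(-i\pi\nu/2+i\nu^2/2kr)$.
In the normalisation (\ref{norm}), the complete junction from a link end at
polar angle $\phi$ to one at $\phi'$ is then
\begin{equation} \label{junction}
J(\phi',\phi)=\sum_j\psi_j(\phi')\,e^{i\Gamma_+(\phi')\nu_j^2/2k}\;\oS_j\;
e^{i\Gamma_-(\phi)\nu_j^2/2k}\,\psi_j^*(\phi),\qquad \oS_j=e^{-i\pi\nu_j}.
\end{equation}
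The curvatures $\Gamma_-$ and $\Gamma_+$ take the place of $1/r$ and $1/r'$.
For long links they are those of the unstable and stable wave fronts, so
they depend only on the angle.

We measure lengths in units of the system size. The Fresnel zone around the
centre corresponds to $\nu\sim k^{1/2}$. We use (\ref{junction}) for the
$N$ partial waves with $\nu_j\le\nu_*$, where
\begin{equation} \label{window}
k^{1/2}\ll\nu_*\ll k^{2/3},
\end{equation}
and treat more distant passages as ordinary motion. We assume that
$\Gamma_\pm$ are Lipschitz continuous. This holds on surfaces of negative
curvature \cite{HP75}, and for polygons in the hyperbolic plane, where they
are constant. As in (A2), successive passages are treated as independent.

Each link end of an $l$-cycle occurs once in a factor $J$ and once in a
factor $J^*$. The integral over the $2l$ angles is therefore
\begin{equation} \label{Il}
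I_l=\Tr\big(P^+\oS P^-\oS^\dagger\big)^l,\qquad
P^\pm_{j'j}=\int\dd\phi\;\psi_{j'}^*\psi_j\;
e^{\pm i\Gamma_\pm(\phi)(\nu_j^2-\nu_{j'}^2)/2k}.
\end{equation}
The diagonal elements of $P^\pm$ are exactly one. To bound the others, let
$\Gamma$ be a periodic Lipschitz function, let $|x\Gamma'|\le1/2$, and put
\begin{equation}
c_n(x)=\int_0^{2\pi}\frac{\dd\phi}{2\pi}\;e^{in(\phi+x\Gamma(\phi))}.
\end{equation}
With $\phi+x\Gamma(\phi)$ as the variable of integration, the $c_n$ are the
Fourier coefficients of $1/(1+x\Gamma')$. Parseval's identity gives
\begin{equation} \label{parseval}
\sum_{n\ne0}|c_n(x)|^2\le4x^2\sup|\Gamma'|^2 .
\end{equation}
For the flux line, $P^\pm_{j'j}=c_{j-j'}(\pm(j+j'-2\alpha)/2k)$. For the
corner we extend $\Gamma_\pm$ to even functions of period $2\theta$. With
$c_n$ defined for that period,
\begin{equation}
P^\pm_{j'j}=c_{j-j'}\Big(\pm\frac{\nu_j+\nu_{j'}}{2k}\Big)
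-c_{j+j'}\Big(\pm\frac{\nu_j-\nu_{j'}}{2k}\Big).
\end{equation}
In both cases there are ${\cal O}(\nu_*)$ values of the argument, each of
size ${\cal O}(\nu_*/k)$. By (\ref{parseval}), the squared Hilbert--Schmidt
norm of $P^\pm-1$ is ${\cal O}(\nu_*^3/k^2)$, which tends to zero by
(\ref{window}).

We now expand (\ref{Il}) in powers of $P^\pm-1$. Because $\oS$ is unitary,
the term of order zero is $N$, and the linear terms are multiples of
$\Tr(P^\pm-1)=0$. The other terms are bounded by products of at least two
Hilbert--Schmidt norms. Thus, for every unitary $\oS$,
\begin{equation} \label{channels}
I_l=N+{\cal O}(\nu_*^3/k^2).
\end{equation}

The weight $W_l$ is the excess of $I_l$ over the part that is already
counted as ordinary motion. For the flux line that part is obtained by
replacing $\oS_j=(-1)^je^{i\pi\alpha\sgn(j-\alpha)}$ by $(-1)^j$. This turns
(\ref{junction}) into the factor $\Delta(\varepsilon)$ of (\ref{fresnel}),
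with $\varepsilon=\phi'-\phi-\pi$, times a phase $e^{i\alpha\varepsilon}$
that cancels around a cycle. Equation (\ref{channels}) applies to both
choices of $\oS$, and so
\begin{equation} \label{fluxzero}
W_l={\cal O}(\nu_*^3/k^2)\longrightarrow0\qquad\text{for every }l .
\end{equation}
For a corner, (\ref{channels}) gives the weight one to each partial wave
whatever the angle. This includes the angles $\theta=\pi/n$, at which
there is no diffraction. If we assign the same weight to ordinary motion,
as is done for channels in transport theory \cite{MHBH07}, then
(\ref{fluxzero}) holds for corners too. In both cases (\ref{series})
reduces to (\ref{rmt}) in every order.

The terms that cancel in (\ref{fluxzero}) are large. We calculate them for
the flux line, to leading order in $\hbar$. The leading part comes from
cycles whose directions all lie within a few Fresnel angles of each other.
There $\Gamma=\Gamma_++\Gamma_-$ can be held fixed, and the junctions are
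diagonal in $j$. We use the variable $x=j\sqrt{|\Gamma|/k}$, so that a trace
becomes
\begin{equation}
\Tr\;\longrightarrow\;\Lambda\int_{-\infty}^\infty\dd x,\qquad
\Lambda=\int_0^{2\pi}\frac{\dd\phi}{2\pi}\sqrt{\frac{k}{|\Gamma(\phi)|}}
\;\propto\;\hbar^{-1/2}.
\end{equation}
Relative to free passage, the complete junction multiplies a partial wave
by $\sigma(x)=e^{i\pi\alpha\sgn x}$. The Gutzwiller amplitude instead
multiplies $\Delta(\varepsilon)$ by the value of $\sigma$ at the classical
angular momentum $-k\varepsilon/\Gamma$. A Fourier transformation in
$\varepsilon$ shows that it multiplies a partial wave by
\begin{equation} \label{spo}
\sigma_{\rm po}(x)=\frac{e^{i\pi/4}}{\sqrt{2\pi}}\int\dd x'\;
e^{-i(x-x')^2/2}\,\sigma(x').
\end{equation}
We have taken $\Gamma>0$. The other sign conjugates the kernel and leaves
(\ref{fluxdiag}) and (\ref{A}) below unchanged.

The diffractive junction is $\sigma-\sigma_{\rm po}$. For $\omega\ne0$ the
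Fourier transform of $\sigma$ is $2\sin(\pi\alpha)/\omega$, and (\ref{spo})
multiplies it by $e^{i\omega^2/2}$. With
$\int\dd\omega\,(1-\cos a\omega^2)/\omega^2=\sqrt{2\pi a}$, the diagonal
contribution of orbits with one diffraction is
\begin{equation} \label{fluxdiag}
K_d^{(1)}(\tau)\sim\tau^2\Lambda\int\dd x\,|\sigma-\sigma_{\rm po}|^2
=\frac4{\sqrt\pi}\,\Lambda\,\sin^2(\pi\alpha)\,\tau^2 .
\end{equation}
The divergent coefficient of \cite{Sie99} is thus replaced by one of order
$\hbar^{-1/2}$.

Finally, suppose that diffractive orbits are left out altogether. Two
periodic orbits whose encounter straddles the flux line can have different
winding numbers, and hence different phases. The resulting change of the
encounter weight is (\ref{weight}), with $\oS\oS^\dagger-1$ replaced by
$Y_{\rm po}=|\sigma_{\rm po}|^2-1$. From (\ref{spo}),
\begin{align}
\int\dd x\;e^{-i\omega x}\,Y_{\rm po}(x)
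&=\int\dd x\;e^{-i\omega x}\Big[\sigma\Big(x+\frac\omega2\Big)
\sigma^*\Big(x-\frac\omega2\Big)-1\Big]\notag\\
&=\big(e^{2\pi i\alpha\sgn\omega}-1\big)\frac{2\sin(\omega^2/2)}{|\omega|}.
\end{align}
The limit $\omega\to0$ gives $\Tr Y_{\rm po}=0$. This holds beyond the
leading order, since a phase cancels in a 1-cycle. Parseval's identity gives
\begin{equation} \label{A}
A=\Tr Y_{\rm po}^2\sim4\sqrt{\frac2\pi}\;\Lambda\,\sin^2(\pi\alpha).
\end{equation}
The higher traces are ${\cal O}(\Lambda)$, because
$Y_{\rm po}={\cal O}(1/|x|)$. If $\hbar\to0$ with $A\tau^2$ fixed, they drop
out of (\ref{F2}) in each order of $A\tau^2$. The periodic orbits alone
therefore give
\begin{equation} \label{sinh}
K_{\rm po}(\tau)\sim\int_0^\tau\dd b\;e^{A\tau(\tau-2b)/2}
=\tau\;\frac{\sinh(A\tau^2/2)}{A\tau^2/2}
=\tau+\frac{A^2}{24}\tau^5+\dots
\end{equation}
The coefficient of $\tau^5$ diverges like $\hbar^{-1}$, and $K_{\rm po}$
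leaves the random matrix result at $\tau\sim\hbar^{1/4}$. The cause is that
$\sigma_{\rm po}$ does not have modulus one. A related growth of the
periodic orbit form factor is known for the baker map \cite{Tan99}.

\section{Conclusions}

We have extended the semiclassical form factor of a chaotic system with
point-like diffraction to all orders in $\tau$. Under the assumptions
(A1)--(A3), every encounter at the centre has the weight (\ref{weight}),
and the series has the sum (\ref{main}). The correction found in
\cite{Sie99} keeps one of the $4^l-1$ terms in each weight. The remaining
terms cancel it in all orders precisely when the scattering conserves
probability. For a smooth diffraction coefficient this needs no assumption
beyond those of the theory without diffraction.

For flux lines and corners the cancellation has been derived in the uniform
approximation for independent passages, with Lipschitz continuous wave front
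curvatures. For corners we also identified the weight of ordinary motion
with the number of partial waves. We have not evaluated orbits that cross
two Fresnel zones within an Ehrenfest time, nor the jumps of the curvature
that occur in general billiards. These would require a uniform approximation
for multiple diffraction.

Within this approximation, the question raised in \cite{Sie99} has a negative
answer: the form factor shows no deviation from random matrix theory. For a
flux line the agreement depends on diffraction. Periodic orbits give the
correct linear form factor in the diagonal approximation, but their
off-diagonal terms change it into (\ref{sinh}). It is restored only when the
diffractive orbits are added.

\appendix

\section{Counting structures}
\label{count}

Here we prove (\ref{ident}) by showing that both sides obey the same
recursion. The use of Gaussian matrix averages for counting structures
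follows \cite{MHBHA05,Nov13}. The measure on the right of (\ref{jac}) is the
one known from the supersymmetric method \cite{VWZ85}, but we need no result
of that method.

Let $N(v)$ be the number of structures with $v_l$ cycles of size $l$. The
links, the junctions of $\gamma$ and the junctions of $\gamma'$ are three
pairings of the $2L$ link ends. For $\beta=2$ each must pair initial with
final ends. The number of ordered pairs of pairings of cycle type $v$ is
$D/\prod_l(\kappa l)^{v_l}v_l!$, where $D=(2L)!$ for $\beta=1$ and
$D=(L!)^2$ for $\beta=2$. For two fixed pairings of type $v$, let $c(v)$ be
the number of pairings that form a single cycle with each of them. Counting
the triples of pairings in two ways gives
\begin{equation} \label{triples}
\frac{N(v)}{\kappa L}=\frac{c(v)}{\prod_l(\kappa l)^{v_l}v_l!}.
\end{equation}

Let $B$ be an $n\times n'$ matrix of independent centred Gaussian variables
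with $\langle|B_{ab}|^2\rangle=1/z$, real for $\beta=1$ and complex for
$\beta=2$. Put $Q_l=\kappa^{-1}\Tr(BB^\dagger)^l$. In a product of such traces
the row indices define one pairing of the matrix elements, and the column
indices another. A Wick contraction is a third pairing. It gives a factor
$n$ for each cycle that it forms with the first, and a factor $n'$ for each
cycle that it forms with the second.

For a polynomial $R$ without constant term, let $m[R]$ be $\kappa^2$ times
the coefficient of $nn'$ in $\langle R(Q_1,Q_2,\dots)\rangle$. By
(\ref{triples}),
\begin{equation}
\kappa\,\frac{N(v)}{L}\,z^{-L}=m\Big[\prod_l\frac{(Q_l/l)^{v_l}}{v_l!}\Big].
\end{equation}
So (\ref{ident}) is equivalent to
\begin{equation} \label{claim}
m[R]=\int\dd\xi\;\rho\;e^{-zq_1}R(q_1,q_2,\dots).
\end{equation}

Gaussian integration by parts in one factor $B$ of $Q_{l+1}$ gives
\begin{equation} \label{loop}
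z\,m[Q_{l+1}R]=m\Big[(\kappa-1)\,l\,Q_lR+\kappa\sum_{i=1}^{l-1}Q_iQ_{l-i}R
+\sum_{j\ge1}j\,Q_{j+l}\frac{\partial R}{\partial Q_j}\Big].
\end{equation}
This holds for $l\ge1$ and any $R$. It also holds for $l=0$, with only the
last term, if $R$ has no constant term. The omitted terms are
$(n+n')\langle Q_lR\rangle$ and $\kappa^{-1}nn'\langle R\rangle$,
respectively, and neither contributes to the coefficient of $nn'$. Each use
of (\ref{loop}) lowers $\sum_llv_l$ by one. Together with $m[Q_1]=\kappa/z$
it therefore determines $m$.

For the right-hand side of (\ref{claim}) we use the vector field
$X=\sum_i\xi_i^{l+1}\partial/\partial\xi_i$, for which $Xq_j=jq_{j+l}$. Put
$h_{ij}=\sum_{r=0}^l\xi_i^r\xi_j^{l-r}$. From (\ref{rho}),
\begin{equation}
\frac{\operatorname{div}(\rho X)}{\rho}=\begin{cases}
(l+1)(\xi_0^l+\xi_1^l)-2h_{01}, & \beta=2,\\[1mm]
(l+2)\,\xi_0^l+(l+\tfrac12)(\xi_1^l+\xi_2^l)+h_{12}-2h_{01}-2h_{02}, & \beta=1.
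\end{cases}
\end{equation}
Comparing monomials shows that in both cases this equals
$(\kappa-1)lq_l+\kappa\sum_{i=1}^{l-1}q_iq_{l-i}$. Hence
$\int\dd\xi\,\operatorname{div}(\rho Xe^{-zq_1}R)=0$ is precisely (\ref{loop}).

There are no boundary terms. The normal component of $\rho X$ vanishes on
the faces $\xi_i=0$. For $\beta=1$ the flux through a tube of radius $r$
around an edge $\xi_0=\xi_i=0$ is ${\cal O}(r^{1/2})$, and around
$\xi_1=\xi_2=0$ it is smaller. The flux through a sphere of radius $r$
around the origin is ${\cal O}(r)$ unless $l=0$ and $R(0)\ne0$, which is the
excluded case.

It remains to check the initial value. By scale invariance,
$\int\dd\xi\,\rho\,\delta(\tau-q_1)=C/\tau$ for a constant $C$, and then
$\int\dd\xi\,\rho\,q_1e^{-zq_1}=C/z$. For $\beta=2$ one has $C=1$ at once.
For $\beta=1$ we put $s=(\xi_1+\xi_2)/2$ and $r=\sqrt{\xi_1\xi_2}$. Counting
both orders of $\xi_1$ and $\xi_2$, we have
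$|\xi_1-\xi_2|\,\dd\xi_1\dd\xi_2/r=8\,\dd s\,\dd r$. With
$s=\sin\vartheta$,
\begin{align}
C&=4\int_0^1\dd s\,(1-s)\int_0^s\frac{\dd r}{(1-s^2+r^2)^2}
=2\int_0^{\pi/2}(1-\sin\vartheta)\;\dd(\vartheta\tan\vartheta)\notag\\
&=2\int_0^{\pi/2}\dd\vartheta\;\vartheta\sin\vartheta=2 .
\end{align}
Thus $C=\kappa$ in both cases, which proves (\ref{claim}) and (\ref{ident}).

\end{document}
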